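\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,latexsym,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{main}{Main Theorem}

\newcommand{\proof}[1][]{\noindent{\it Proof{#1}: }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\vspace{5mm}}

\newcommand{\PP}{{\mathbf P}^1}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ebar}{\overline{E}}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}

\begin{document}

{\Large\bf\noindent
The braid monodromy of elliptic fibrations from a single line\\[6mm]}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract.}
We give a short proof of L\"onne's theorem on the braid monodromy group of
regular elliptic fibrations with $6k$ fibres of type $I_1$ and $l$ fibres of
type $I_0^*$. A weight count shows that the group is generated by local
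contributions at four points of one line of Weierstrass data. Away from three
segments of this line the singular values form two interlaced regular polygons,
from which the generators can be read off.

\section*{introduction}

When an elliptic fibration $f:X\to\PP$ varies in a family, its singular values
move on the sphere. As long as they do not collide, each loop in the base of
the family yields a mapping class of the punctured sphere. The monodromy problem
asks which classes arise in this way.

To state the answer we recall the setting of \cite{bif}. Elliptic fibrations
are relatively minimal and need not have a section. A family
$\mathcal X\to T$ over a connected base, together with a map
$\mathcal X\to\PP$ that fibres each member elliptically, is \emph{admissible}
if it is differentiably locally trivial as a family of fibrations. Families may
be algebraic or complex analytic; analytic ones also enter in \cite{bif}, where
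$X$ is deformed to its Jacobian.

If there are $m$ singular values, their motion defines the \emph{braid
monodromy} $\pi_1(T)\to M^0_m$, with values in the mapping class group of the
sphere with $m$ punctures. The \emph{braid monodromy group} of $X$ is the
smallest subgroup that contains, up to conjugation, the image for every
admissible family containing $X$. We write $\s_1,\dots,\s_{m-1}$ for the
standard generators of $M^0_m$, and for $i<j$ we put
$$
\s_{ij}=(\s_{j-1}\cdots\s_{i+1})\,\s_i\,(\s_{j-1}\cdots\s_{i+1})^{-1}.
$$

\begin{main}[L\"onne \cite{bif}]
Let $X$ be a regular elliptic fibration whose singular fibres are $6k$ fibres of
type $I_1$ and $l$ fibres of type $I_0^*$. Then its braid monodromy group is
conjugate in $M^0_{6k+l}$ to
$$
\ebar_{6k,l}=\left\langle \s_{ij}^{m_{ij}},\ i<j\right\rangle,\qquad
m_{ij}=\begin{cases}
1 & \text{if } j\le l, \text{ or if } l<i \text{ and } j-i \text{ is even},\\
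2 & \text{if } i\le l<j,\\
3 & \text{if } l<i \text{ and } j-i \text{ is odd}.
\end{cases}
$$
\end{main}

The proof produces one family with this monodromy group. Its base is smooth and
irreducible, and the family is algebraic if $X$ has a section.\\

The substance of the theorem is the braid monodromy of the zeros of $p^3-q^2$,
where $p$ and $q$ are binary forms of degrees $2k$ and $n=3k$. In \cite{bif},
see also \cite{habil}, L\"onne splits the discriminant into two components and
determines their degrees. He computes the monodromy of the two-parameter family
$p=\la$, $q=x^n+\xi$, and then passes through three further families by
perturbation and enlargement.

Later, in \cite[section 4]{plane}, he outlined a shorter computation for the
versal unfoldings of the germs $y^d+x^n$; for $d=3$ see also \cite{hurwitz}.
It starts from the same two-parameter family and follows the branch points along
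explicit paths, on which they stay on distinct rays. Each resulting braid is then
replaced by the group of a local model, using the theory of versal braid
monodromy \cite{versal}. We borrow both ideas, the rays and the local groups.
The reduction to $p^3-q^2$, the use of Bessis' form of Zariski's theorem and the
basic treatment of the $I_0^*$ fibres come from \cite{bif}.\\

The simplification rests on two observations. First, the single line
$$
p=\la,\qquad q=x^n-1
$$
already controls the whole space of pairs $(p,q)$. It is far from generic, but a
weight count shows that it meets the discriminant as often as a generic parallel
line does, counting multiplicities. So we need no global description of the
components of the discriminant, no transversality, and no versal unfoldings.
Second, the zeros of $p^3-q^2$ lie on distinct rays whenever
$\la^3\notin[0,1]$. All of our paths can be drawn in this region, where transport
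preserves the generators of the theorem, so no braid has to be traced along them.

For surfaces we use the $J$-function along a loop in place of Jacobians and
Weierstrass models of families. The comparison with differentiable families,
which is the second topic of \cite{bif}, is not treated here; see \cite{jackson}
for recent work on the differentiable side.

\section*{braid monodromy and stars}

For a finite set $S\subset\PP$ let $M(S)$ be the mapping class group of
$(\PP,S)$. A motion of $S$ to a set $S'$ defines an isomorphism
$M(S)\to M(S')$, which we call \emph{transport}. A motion that returns to $S$
defines an element of $M(S)$.

Let $V_d$ be the space of polynomials in $x$ of degree at most $d$. We regard
them as binary forms, so that a non-zero element has $d$ zeros on $\PP$. Put
$\Delta=p^3-q^2\in V_{6k}$ and
$$
U_{k,l}=\{(p,q,a)\in V_{2k}\times V_{3k}\times V_l\mid
a\Delta\text{ has exactly $6k+l$ distinct zeros}\}.
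$$
This is a Zariski open subset of a vector space, so it is connected.

\begin{description}
\item[Definition:]
For $u=(p,q,a)\in U_{k,l}$ let $S_u$ be the zero set of $a\Delta$. The
\emph{monodromy group} $G_u$ is the image of $\pi_1(U_{k,l},u)$ in $M(S_u)$.

\item[Definition:]
A \emph{star} is a finite set $S\subset\CC^*$ whose points lie on distinct rays
from $0$. For distinct $s,s'\in S$ let $h(s,s')\in M(S)$ be the half twist on the
arc $[s,0]\cup[0,s']$.
\end{description}

Transport along a path in $U_{k,l}$ identifies the monodromy groups at its ends.
Transport through stars carries each $h(s,s')$ to the half twist of the
corresponding pair, since the arcs move with the points.

In particular we may move a star to a regular polygon, where the arcs are
isotopic to chords. A triangle of chords gives the familiar relation
\begin{equation}\label{triangle}
h(s,s'')=h(s',s'')^{\pm1}\,h(s,s')\,h(s',s'')^{\mp1},
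\end{equation}
in which the sign depends only on the cyclic order of $s,s',s''$, cf.\
\cite{bkl}. Number the points $s_1,\dots,s_m$ cyclically, in the direction that
gives the upper sign for increasing indices. Identify $M^0_m$ with $M(S)$ by
$\s_i=h(s_i,s_{i+1})$. Then (\ref{triangle}) and induction on $j$ give
\begin{equation}\label{band}
\s_{ij}=h(s_i,s_j).
\end{equation}

\section*{a line of Weierstrass data}

\begin{prop}\label{poly}
For $u\in U_{k,l}$ the group $G_u$ is conjugate to $\ebar_{6k,l}$.
\end{prop}

We prove this at the end of the section. Until then let $k>0$ and $n=3k$, and
disregard the factor $a$. So we work in the complement $U$ of $F=0$ in
$V_{2k}\times V_{3k}$, where $F(p,q)$ is the discriminant of the binary form
$\Delta$.

Write $p=\sum\la_ix^i$ and $q=\sum\xi_ix^i$. We single out $\la=\la_0$ and
collect all other coefficients in a vector $w$. Let $L_w$ be the line on which
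$w$ is fixed and $\la$ varies. Our line is
$$
L=L_{w_0}=\{(p,q)=(\la,x^n-1)\mid\la\in\CC\},
$$
and we name its points by $\la$. It contains the tripod
$Y=\{\la\mid\la^3\in[0,1]\}$, whose complement is connected.

\begin{lemma}\label{polygons}
The zeros of $F$ on $L$ are $0$ and the three cube roots of unity. For
$\la\notin Y$ the zero set $S_\la$ of $\Delta$ is a star made of two regular
$n$-gons, whose vertices alternate in the cyclic order. The two polygons are
exchanged when $\la$ goes once around $Y$.
\end{lemma}

\proof
Let $\mu^2=\la^3$. On $L$ the zeros of $\Delta$ are the solutions of
$$
x^n=1+\mu\qquad\text{and}\qquad x^n=1-\mu.
$$
They are distinct unless $\mu\in\{0,1,-1\}$. If $\mu\notin[-1,1]$, then
$1+\mu$ and $1-\mu$ are non-zero and their ratio is not a positive real number,
so the arguments of their $n$-th roots alternate. A turn around $Y$ changes the
sign of $\mu$.
\qed

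For $\la\notin Y$ let $E_\la\subset M(S_\la)$ be generated by the $h(s,s')$
with $s,s'$ in the same polygon and the $h(s,s')^3$ with $s,s'$ in different
polygons. Transport along any path in $L\setminus Y$ identifies these groups.
Our aim is to show that $E_\la$ is the image $G_\la$ of $\pi_1(U,\la)$.

\begin{lemma}\label{weight}
As a polynomial in $\la$, the discriminant $F$ has coprime coefficients, and its
leading coefficient does not vanish at $w_0$.
\end{lemma}

\proof
Give $\la_i$ the weight $2k-i$ and $\xi_i$ the weight $3k-i$. The coefficient of
$x^i$ in $\Delta$ then has weight $6k-i$, so $F$ is homogeneous of weight
$6k(6k-1)$. Hence its degree in $\la$ is at most $3(6k-1)$, and the coefficient
of $\la^{3(6k-1)}$ has weight zero. This coefficient is therefore a polynomial
$C(\la_{2k},\xi_{3k})$. The discriminant of $\la^3-x^{6k}$ is a non-zero multiple
of $\la^{3(6k-1)}$, so $C(0,1)\ne0$. This is the value of $C$ at $w_0$.

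Suppose an irreducible polynomial $F_1$ divides all the coefficients. It divides
$C$, so it involves only $\la_{2k}$ and $\xi_{3k}$. The connected group
$\mathrm{SL}_2\CC$ preserves $F$, hence preserves each irreducible factor up to
a scalar. But the substitution $x\mapsto-1/x$ turns $F_1$ into a polynomial in
$\la_0$ and $\xi_0$. So $F_1$ is constant, a contradiction.
\qed

Let $N_1,\dots,N_4$ be small open balls in $V_{2k}\times V_{3k}$ around the four
zeros of $F$ on $L$, and let $D_i\subset L\cap N_i$ be disjoint closed discs
centred at these zeros. Fix $b\in L$ outside $Y$ and outside the discs. Join $b$
to points $b_i\in\partial D_i$ by simple arcs $\gamma_i$ that meet each other
only in $b$ and meet the discs only in their end points. Since the four zeros are
the centre and the tips of the tripod, \emph{we can and do choose these arcs in
$L\setminus Y$}.

\begin{lemma}\label{generate}
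The group $\pi_1(U,b)$ is generated by the images of the four groups
$\pi_1(N_i\cap U,b_i)$, carried to $b$ along the arcs $\gamma_i$.
\end{lemma}

\proof
We use Zariski's theorem in the form \cite[thm.\ 2.5]{bessis}: if a hypersurface
in affine space has an equation whose coefficients with respect to one coordinate
are coprime, then the fundamental group of its complement is generated by loops
in a generic line of that coordinate direction. By lemma \ref{weight} this
applies to $U$ and a generic line $L_w$, which we may take arbitrarily close to
$L$.

Copy the discs and arcs to $L_w$ by means of the coordinate $\la$. The leading
coefficient of $F$ is non-zero at $w_0$, so for $w$ near $w_0$ all zeros of $F$
on $L_w$ lie in the interiors of the discs. Moreover the $i$-th disc still lies
in $N_i$. Thus $\pi_1(L_w\cap U)$ is generated by loops in the punctured discs,
attached by the arcs. Now slide the arcs back from $L_w$ to $L$; they stay in
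$U$ throughout.
\qed

It remains to find the four local groups.

\begin{lemma}\label{tip}
Let $\omega^3=1$, let $N$ be a small ball around $(\omega,x^n-1)$, and let
$\la\in(N\cap L)\setminus Y$. The image of $\pi_1(N\cap U,\la)$ in $M(S_\la)$ is
generated by all $h(s,s')$ with $s,s'$ in one of the two polygons.
\end{lemma}

\proof
At the centre of $N$ we have $\Delta=x^n(2-x^n)$. So throughout $N$ there are $n$
zeros in the open unit disc, while each other zero is confined to a small disc of
its own outside. Every loop in $N\cap U$ therefore acts as a braid of the $n$
inner zeros in the unit disc.

All such braids occur. Indeed, for $(p,q)=(\omega,g-1)$ we get $\Delta=g(2-g)$,
and $g$ may be any monic polynomial of degree $n$ with distinct zeros close to
$0$. Since $N\cap U$ is connected, the conclusion holds at every base point. At
$\la$ the inner zeros form one of the polygons, and its half twists $h(s,s')$
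generate the braid group of the unit disc.
\qed

\begin{lemma}\label{centre}
Let $N$ be a small ball around $(0,x^n-1)$, and let
$\la\in(N\cap L)\setminus Y$. For $\zeta^n=1$ let
$s_\zeta^\pm=\zeta(1\pm\mu)^{1/n}$ be the two points of $S_\la$ near $\zeta$, one
from each polygon. The image of $\pi_1(N\cap U,\la)$ in $M(S_\la)$ is generated
by the $n$ elements $h(s_\zeta^+,s_\zeta^-)^3$.
\end{lemma}

\proof
Take small discs around the points $\zeta$, lying in disjoint sectors. Throughout
$N$ the disc at $\zeta$ contains two zeros of $\Delta$ and one zero of $q$. Let
$d_\zeta$ be the squared difference of the two zeros of $\Delta$, and let
$c_\zeta$ be the value of $p$ at the zero of $q$. Both are holomorphic functions
on $N$, and $\partial c_\zeta/\partial\la=1$.

At a multiple zero of $\Delta$ we have $p^3=q^2$ and $3p^2p'=2qq'$, hence
$$
p^3\,\bigl(9p\,(p')^2-4(q')^2\bigr)=0.
$$
The bracket has no zero in our discs, because $p$ is small and $q'$ is not. So
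the multiple zeros of $\Delta$ are exactly the common zeros of $p$ and $q$. Thus
$d_\zeta$ and $c_\zeta$ have the same zero set, and for small $N$ the function
$d_\zeta$ is a unit times a power of $c_\zeta$. On $L$ we have $c_\zeta=\la$ and
$d_\zeta\sim4\zeta^2\la^3/n^2$. Therefore
$$
d_\zeta=\text{unit}\cdot c_\zeta^3 .
$$

The triangle $0,s^+_\zeta,s^-_\zeta$ contains no further point of $S_\la$, so the
half twist within the disc at $\zeta$ is $h(s_\zeta^+,s_\zeta^-)$. A loop in
$N\cap U$ acts as the product of these commuting half twists, each raised to the
winding number of $d_\zeta$. That number is three times the winding number of
$c_\zeta$. Finally, for small $\varepsilon>0$ consider the loop
$$
p=\varepsilon\,(x-\zeta-\varepsilon e^{i\vartheta}),\qquad q=x^n-1,\qquad
0\le\vartheta\le2\pi .
$$
Along it $c_\zeta$ winds once, and $c_{\zeta'}$ has winding number zero for
$\zeta'\ne\zeta$. Joined to $\la$ inside $N\cap U$, it yields
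$h(s_\zeta^+,s_\zeta^-)^3$.
\qed

\proof[ of prop.\ \ref{poly}]
If $k=0$, the zeros of $a$ move freely and both groups are all of $M^0_l$. So let
$k>0$. We first show that $G_\la=E_\la$ for $\la\notin Y$.

The local groups of lemmas \ref{tip} and \ref{centre} lie in the groups
$E_{b_i}$, and the arcs $\gamma_i$ avoid $Y$. Hence $G_b\subset E_b$ by lemma
\ref{generate}.

Conversely, by lemma \ref{tip} and transport in $L\setminus Y$, the group $G_\la$
contains the half twists of one polygon. A turn around $Y$ shows that it contains
those of the other polygon too. By lemma \ref{centre} and transport, each vertex
$s$ has a partner $s'$ in the other polygon with $h(s,s')^3\in G_\la$. If $s''$
is any further vertex of the polygon of $s'$, then $h(s,s'')^3\in G_\la$ by
(\ref{triangle}). So $G_\la=E_\la$.\\

Now we restore $a$. Since $U_{k,l}$ is connected, we may take $u=(\la,x^n-1,a)$
with $\la\notin Y$, and place the zeros of $a$ on distinct rays between two
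neighbouring rays of $S_\la$. Then $S_u$ is a star, which we number so that the
zeros of $a$ come first. Let $\phi$ be the homomorphism to $M(S_\la)$ that forgets
these $l$ points. It is defined on the classes that preserve $S_\la$, hence on
$G_u$ and on $\ebar_{6k,l}$. We show that both groups equal $\phi^{-1}(E_\la)$.

The kernel of $\phi$ consists of the motions of the first $l$ points in
$\PP\setminus S_\la$, by the Birman exact sequence \cite[ch.\ 4]{birman}. It lies
in $G_u$, since we may vary $a$ with $p,q$ fixed. It also lies in
$\ebar_{6k,l}$: such a motion can be pushed off $\infty$ and made pure by a word
in $\s_1,\dots,\s_{l-1}$, and Artin's combing \cite[ch.\ 1]{birman} then writes
it in the $\s_{ij}^2$ with $i\le l$.

By (\ref{band}) and lemma \ref{polygons} we have $\phi(\ebar_{6k,l})=E_\la$.
As $U_{k,l}$ is Zariski open in $U\times V_l$, the map
$\pi_1(U_{k,l})\to\pi_1(U)$ is onto, so $\phi(G_u)=G_\la=E_\la$ as well.
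\qed

\section*{families of elliptic fibrations}

Let $X$ be as in the main theorem. Its Euler number is $6(k+l)=12\chi>0$, so
$k+l$ is even. We need two classical facts about this single surface.

\begin{description}
\item[Normal form \cite{kodaira,miranda}:]
The Jacobian $W$ of $X$ has the same $J$-function as $X$ and the same singular
fibres over the same points. It is the minimal resolution of a Weierstrass model
$z^2=y^3-3Py+2Q$ with $P\in V_{4\chi}$, $Q\in V_{6\chi}$ and
$J=P^3/(P^3-Q^2)$. The form $P^3-Q^2$ vanishes only at the singular values. It
has order $1$ at a fibre $I_1$. At a fibre $I_0^*$ it has order $6$, and $P,Q$
have orders at least $2,3$.

\item[Regluing {\cite[\S\S10--11]{kodaira}, \cite[I.5]{fm}}:]
The fibration $X$ is obtained by gluing the parts of $W$ over $x\ne\infty$ and
over $x\ne0$ by the time one flow of a vertical vector field
$\eta(x)\,z\,\partial_y$, with $\eta$ holomorphic on $\CC^*$. If $X$ has a
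section, one may take $\eta=0$.
\end{description}

The second fact says, in terms of \v{C}ech cocycles, that the exponential map
from $H^1(\PP,\OO(-\chi))=H^2(W,\OO)$ to the analytic Tate--Shafarevich group
$H^2(W,\OO^*)$ is onto; here $H^3(W,\ZZ)=0$. It underlies the deformation of $X$
to its Jacobian that is used in \cite{bif}.

By the first fact, $P=a^2p$ and $Q=a^3q$ for some $u=(p,q,a)\in U_{k,l}$, which we
fix. So $J=p^3/\Delta$, and $S_u$ is the set of singular values of $X$. After
substituting $ay,az$ for $y,z$, which does not change $z\,\partial_y$, the
equation of $W$ becomes
\begin{equation}\label{cover}
z^2=a(x)\,\bigl(y^3-3p(x)\,y+2q(x)\bigr).
\end{equation}

\begin{lemma}\label{upper}
The braid monodromy of an admissible family, based at $X$, takes values in $G_u$.
\end{lemma}

\proof
For $k=0$ the group $G_u$ is the whole mapping class group, so let $k>0$. Let
$X_t$, $0\le t\le1$, be the members along a loop, with $J$-functions $J_t$.
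Choose continuous paths $\Delta_t\in V_{6k}$ and $a_t\in V_l$, starting at
$\Delta$ and $a$, whose zeros are the singular values of type $I_1$ and $I_0^*$
respectively.

By the normal form of $X_t$, both $J_t\Delta_t$ and $(J_t-1)\Delta_t$ belong to
$V_{6k}$; the first is a cube and the second a square. Neither is zero, because
their difference $\Delta_t$ has simple zeros. Their values at regular values $x$
are continuous in $t$, so by interpolation their coefficients are continuous too.
Cubing and squaring are covering maps from the non-zero forms onto their images.
Hence there are continuous paths $p_t,q_t$ starting at $p,q$ with
$$
p_t^3=J_t\Delta_t,\qquad q_t^2=(J_t-1)\Delta_t,\qquad p_t^3-q_t^2=\Delta_t .
$$
The path $(p_t,q_t,a_t)$ in $U_{k,l}$ reproduces the motion of the singular
values. It ends at a point $(\alpha p,\beta q,\nu a)$ with non-zero constants
satisfying $\alpha^3=\beta^2$. So $(\alpha,\beta)=(\kappa^2,\kappa^3)$ for
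$\kappa=\beta/\alpha$. Moving $\kappa$ and $\nu$ to $1$ in $\CC^*$ closes the
path without moving any zero.
\qed

\begin{lemma}\label{lower}
There is an admissible family over $U_{k,l}$ whose member at $u$ is $X$ and whose
member at any $u'$ has the set of singular values $S_{u'}$.
\end{lemma}

\proof
Let $(p,q,a)$ vary in $U_{k,l}$. Since $k+l$ is even, (\ref{cover}) defines an
algebraic family of double covers of the Hirzebruch surface $\mathbf F_k$. The
branch curve consists of the section $y=\infty$, a smooth trisection disjoint
from it, and $l$ fibres transversal to both. The trisection is simply tangent to
the ruling over the zeros of $\Delta$. So the only singularities of each cover
are $4l$ ordinary double points, and these form an unramified cover of
$U_{k,l}$. Blowing up this locus resolves all members at once. We obtain a family
of elliptic fibrations with fibres $I_1$ over $\Delta=0$ and $I_0^*$ over $a=0$,
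whose member at $u$ is $W$.

Over $x\neq\infty$ the form $dx\wedge dy/z$ is holomorphic and nowhere zero on
each member, and $z\,\partial_y$ is the Hamiltonian vector field of $x$, up to
sign. So this field is holomorphic on that part of the family. Its flow is
complete, because the fibres are compact. Reglue all members by the time one flow
of $\eta(x)\,z\,\partial_y$, using the one function $\eta$ that belongs to $X$.
This changes nothing locally over $U_{k,l}\times\PP$, and the member at $u$
becomes $X$.

It remains to check local triviality. Near a critical point over the singular
value $x_i$, the fibration has one of the forms $x-x_i=v_1v_2$, $v_1^2v_2$ or
$v_1^2$, in coordinates $v_1,v_2$ that depend holomorphically on the parameter.
(Near $\infty$ use $1/x$ in place of $x$.) Lift a smooth vector field on
$U_{k,l}$ to $U_{k,l}\times\PP$ so that it annihilates $x-x_i$ near each $x_i$.
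By the local forms it lifts further to the total space locally, hence globally by
a partition of unity. The flows of such lifts trivialise the family of fibrations
locally over $U_{k,l}$.
\qed

\proof[ of the main theorem]
By lemma \ref{upper}, the group $G_u$ contains the monodromy of every admissible
family containing $X$. By lemma \ref{lower}, it is the monodromy group of one such
family. So $G_u$ is the braid monodromy group of $X$, and by proposition
\ref{poly} it is conjugate to $\ebar_{6k,l}$.
\qed

\end{document}
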